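\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\gr}{\operatorname{G}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\GP}[1]{\operatorname{P}_Z(#1)}
\newcommand{\nng}[2]{\operatorname{G}_{#1}^{\ge0}(\R^{#2})}

\begin{document}

\title{Some Grassmann polytopes are not contractible}
\author{Claude}
\date{Autonomous unpublished manuscript}

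\begin{abstract}
A Grassmann polytope is the image of a closed positroid cell of $\nng{k}{n}$ under the map induced by a suitable $(k+m)\times n$ matrix $Z$. Lam conjectured that all Grassmann polytopes are contractible, and Blagojevi\'c, Galashin, Pali\'c \& Ziegler proved this for $n-k-m=1$. We disprove the conjecture, for every value $n-k-m\ge3$. It fails even for images of the whole totally nonnegative Grassmannian, and it fails even for matrices $Z$ with positive maximal minors. When both of these restrictions are imposed one obtains the amplituhedra. We show that they are homeomorphic to balls whenever $n-k-m\le 3$, for all $k$ and $m$.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

\subsection{Introduction}
For integers $n\ge k\ge1$ let $\gr_k(\R^n)$ be the Grassmannian of $k$-dimensional subspaces of $\R^n$, and let $\Mat_{k,n}^{\ge0}$ be the set of real $k\times n$ matrices of rank $k$ with no negative maximal minor. The row spans $\spn(V)$ of these matrices form the \emph{totally nonnegative Grassmannian} $\nng kn$. Postnikov \cite{Postnikov} divided it into \emph{positroid cells}, according to which maximal minors vanish. The closure $\bar e$ of a cell $e$ consists of the points of $\nng kn$ at which all these minors vanish. Rietsch \& Williams \cite{RW} proved that $\bar e$ is contractible.

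\begin{definition}[Lam {\cite[Sec.\,15]{Lam16}}]
Let $m\ge0$ and $n\ge k+m$. A matrix is \emph{positive} if all its maximal minors are positive. A $(k+m)\times n$ matrix $Z$ of full rank is \emph{tame} if its row span contains the rows of a positive $k\times n$ matrix. By the Cauchy--Binet formula, a tame matrix induces a map
\[
\widetilde Z\colon\nng kn\longrightarrow\gr_k(\R^{k+m}),\qquad \spn(V)\longmapsto\spn(VZ^\top).
\]
The image $\GP e=\widetilde Z(\bar e)$ of a closed positroid cell is a \emph{Grassmann polytope}. It is \emph{full} if $\bar e=\nng kn$. Positive matrices $Z$ are tame, and their full Grassmann polytopes are the \emph{amplituhedra} $\A_{n,k,m}(Z)$ of Arkani-Hamed \& Trnka \cite{AT}.
\end{definition}

The word ``tame'' is taken from \cite{MPP}. We call $n-k-m$ the \emph{corank}; it is the dimension of $\ker Z=\{v\in\R^n: vZ^\top=0\}$.

For $k=1$ the Grassmann polytopes are convex polytopes, and Lam \cite[Sec.\,15]{Lam16} conjectured that they are contractible for all $k$. Blagojevi\'c, Galashin, Pali\'c \& Ziegler \cite[Thm.\,1.3]{BGPZ} confirmed this in corank one, by showing that the fibers of $\widetilde Z|_{\bar e}$ are contractible in that case. They also showed that every Grassmann polytope can be triangulated.

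Amplituhedra are conjectured to be closed balls. This holds for $k=1$, where they are cyclic polytopes, and for $m=1$ by Karp \& Williams \cite{KW}. Galashin, Karp \& Lam \cite{GKL} proved it in corank zero and for the cyclically symmetric amplituhedra. Corank one with $m$ even is \cite[Thm.\,1.8]{BGPZ}. Bloch \& Karp \cite[Thm.\,1.7]{BK} settled a family that contains all amplituhedra of corank at most two. Very recently Lam \cite{Lam26} proved the case $m=4$, building on Even-Zohar, Lakrec \& Tessler \cite{ELT}; he also reports a proof for $m=2$ by Hernandez Juan \cite{HJ}.

\subsection{Main results}
Our main theorem disproves Lam's conjecture in three ways.

\begin{theorem}\label{thm:main}
Grassmann polytopes need not be contractible. More precisely:
\begin{enumerate}[\rm(i)]
\item For every $\ell\ge3$ there is a Grassmann polytope of corank $\ell$, with $k=3$ and $m=6$, whose fundamental group is infinite.
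\item There is a full Grassmann polytope $P$ of corank four, with $k=2$ and $n=24$, such that $H^2(P;\Z)\ne0$.
\item There are a positive matrix $Z$ and a positroid cell $e$, with $k=8$, such that $H^2(\GP e;\Z)\neq0$.
\end{enumerate}
\end{theorem}

By part (i), the theorem of \cite{BGPZ} extends to no corank larger than two. An amplituhedron is a Grassmann polytope with two additional properties: the cell is maximal, and $Z$ is positive. By parts (ii) and (iii), neither property alone implies contractibility.

In each example the homology comes from a single fiber of the following kind.

\begin{definition}
Let $f\colon X\to P$ be a continuous surjection of compact metric spaces. A point $y\in P$ is an \emph{isolated $p$-fold point} if its fiber consists of $p$ points $x_1,\dots,x_p$, and these have neighborhoods $N_1,\dots,N_p$ with $f(N_1)\cap\dots\cap f(N_p)=\{y\}$. Two points of the fiber \emph{can be merged} if they are the initial points of paths $\gamma,\gamma'\colon[0,1]\to X$ with $\gamma(1)=\gamma'(1)$ and $f(\gamma(\tau))=f(\gamma'(\tau))\ne y$ for all $\tau>0$.
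\end{definition}

\begin{theorem}\label{thm:criterion}
Let $f\colon X\to P$ be a continuous surjection of compact metric spaces, with $X$ contractible.
\begin{enumerate}[\rm(a)]
\item If $f$ has an isolated double point, then $\pi_1(P)$ surjects onto $\Z$.
\item If $f$ has an isolated triple point, and any two of its preimages can be merged, then $P$ carries a nontrivial principal circle bundle.
\end{enumerate}
\end{theorem}

The work lies in producing such fibers.

\begin{theorem}\label{thm:fibers}
The map $\widetilde Z\colon\bar e\to\GP e$ has
\begin{enumerate}[\rm(i)]
\item an isolated double point, for a tame $9\times12$ matrix $Z$ and a cell $e$ of $\nng3{12}$;
\item an isolated triple point, for a tame $20\times24$ matrix $Z$ and $\bar e=\nng2{24}$;
\item an isolated triple point, for a positive matrix $Z$ and a cell $e$ of $\nng8n$, for some $n$.
\end{enumerate}
In {\rm(ii)} and {\rm(iii)} any two preimages of the triple point can be merged.
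\end{theorem}

Theorems \ref{thm:criterion} and \ref{thm:fibers} are proved in Sections \ref{sec:criterion} and \ref{sec:fibers}. Together they give the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Closed positroid cells are compact and contractible, so Theorem \ref{thm:criterion} applies to the three maps of Theorem \ref{thm:fibers}. Principal circle bundles over a triangulable space are classified by $H^2(\,\cdot\,;\Z)$. This gives (ii), (iii), and the case $\ell=3$ of (i).

Let $\ell>3$. The matrix $Z$ of Theorem \ref{thm:fibers}(i) is tame, so $BZ$ is positive for some $3\times9$ matrix $B$ of rank $3$. Extend $BZ$ by $\ell-3$ columns to a positive matrix, and append preimages of these columns under $B$ to $Z$. The result is tame. Appending $\ell-3$ zero columns to the matrices of $e$ gives a positroid cell with the same Grassmann polytope as before.
\end{proof}

Amplituhedra behave better. In corank three, where Grassmann polytopes can already have loops, all of them are balls.

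\begin{theorem}\label{thm:ball}
Let $k\ge1$, $m\ge0$ and $k+m\le n\le k+m+3$. For every positive $(k+m)\times n$ matrix $Z$, the amplituhedron $\A_{n,k,m}(Z)$ is homeomorphic to a closed ball of dimension $km$.
\end{theorem}

The new case is $n=k+m+3$. Its proof, in Section \ref{sec:ball}, uses the contractive flows of \cite{GKL} in the tridiagonal form of \cite{BK}. Our contribution is to construct such a flow for every $Z$ of corank three.

Two questions are not settled here. We do not know whether all Grassmann polytopes of corank two are contractible, and we neither prove nor disprove that all amplituhedra are balls.

\section{Proof of Theorem \ref{thm:criterion}}\label{sec:criterion}

Let $y$ be the multiple point. We may take the neighborhoods $N_t$ compact and pairwise disjoint. By compactness there is an open ball $B$ around $y$, of radius $\varepsilon$, with $f^{-1}(B)\subseteq\bigcup_t N_t$. The sets $N_t\cap f^{-1}(B)$ are then open in $X$.

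\smallskip
(a) Define a continuous function $\phi\colon X\to[0,1]$ by $\phi(x)=1-\dist(f(x),y)/\varepsilon$ on $N_1\cap f^{-1}(B)$, and by $\phi=0$ elsewhere. Since $f(N_1)\cap f(N_2)=\{y\}$, the function $\phi$ is constant on every fiber except $\{x_1,x_2\}$, where it takes the values $1$ and $0$. Hence $\exp(2\pi\ii\phi)$ descends to a continuous map $P\to S^1$. A path from $x_2$ to $x_1$ projects to a loop in $P$ on which this map has degree one.

\smallskip
(b) Put $P_t=f(N_t)$ and $\omega=\exp(2\pi\ii/3)$. At each point $q\in B\setminus\{y\}$, at least one and at most two of the distances $\dist(q,P_t)$ vanish. So $\sum_t\dist(q,P_t)\,\omega^t\ne0$, and dividing by the absolute value gives a map $u\colon B\setminus\{y\}\to S^1$. On $P_t\cap B\setminus\{y\}$ it has a continuous argument $\vartheta_t$ with values in $[2\pi(t+1)/3,\,2\pi(t+2)/3]$. Since $u=\omega^{t+2}$ on $P_t\cap P_{t+1}$, with indices modulo $3$, we have
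\begin{equation}\label{eq:branches}
\vartheta_1=\vartheta_2\ \text{ on }P_1\cap P_2,\qquad
\vartheta_2=\vartheta_3\ \text{ on }P_2\cap P_3,\qquad
\vartheta_3=\vartheta_1+2\pi\ \text{ on }P_3\cap P_1 .
\end{equation}

Glue the trivial circle bundles over $B$ and $P\setminus\{y\}$ by means of $u$, and suppose that the result is trivial. Then there are maps $v\colon P\setminus\{y\}\to S^1$ and $w\colon B\to S^1$ with $v=uw$ on $B\setminus\{y\}$. After shrinking $B$ we may write $w=\exp(\ii\eta)$ with $\eta$ continuous. Choose a continuous $\chi\colon P\to[0,1]$ that is supported in $B$ and equals $1$ near $y$. Define $\psi\colon X\setminus f^{-1}(y)\to\R$ to be $(\chi\cdot(\vartheta_t+\eta))\circ f$ on $N_t\cap f^{-1}(B)$, and $0$ elsewhere.

The function $(v\circ f)\exp(-\ii\psi)$ equals $1$ near each $x_t$, so it extends continuously to $X$. As $X$ is contractible, the extension has a continuous argument. Adding $\psi$ to it, we obtain a continuous argument $\Theta$ of $v\circ f$ on $X\setminus f^{-1}(y)$, and integers $a_t$, such that
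\[
\Theta=(\vartheta_t+\eta)\circ f+2\pi a_t\qquad\text{near }x_t .
\]
Let $\gamma,\gamma'$ merge $x_s$ and $x_t$. The function $\Theta\circ\gamma-\Theta\circ\gamma'$ is continuous on $(0,1]$, takes values in $2\pi\Z$, and vanishes at $1$. So it vanishes identically. For small $\tau>0$ this says that $\vartheta_s+2\pi a_s=\vartheta_t+2\pi a_t$ at a point of $P_s\cap P_t$. By \eqref{eq:branches} we get $a_1=a_2=a_3$ and $a_1=a_3+1$, a contradiction.\qed

\section{Proof of Theorem \ref{thm:fibers}}\label{sec:fibers}

The three examples have a common form. We color the column indices with $p$ colors, and choose matrices $V^1,\dots,V^p\in\Mat_{k,n}^{\ge0}$ such that $V^t$ vanishes outside the columns of color $t$. Put
\[
x_t=\spn(V^t),\qquad \CC=x_1\oplus\dots\oplus x_p\subseteq\R^n .
\]
The $k\times n$ matrices with rows in $\CC$ are the sums $\sum_tT_tV^t$, where the $T_t$ are $k\times k$ matrices. The points $x_t$ will be the preimages of the multiple point.

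In the first two examples we exhibit a positive $k\times n$ matrix $D$ for which $V^tD^\top$ does not depend on $t$. We then take for $Z$ any matrix of full rank whose kernel is spanned by the rows of the differences $V^s-V^t$. This has the following consequences.
\begin{itemize}
\item The corank is $(p-1)k$, and $Z$ is tame because the rows of $D$ are orthogonal to $\ker Z$.
\item All $x_t$ have the same image $y$, and every preimage of $y$ is contained in $x_1+\ker Z=\CC$.
\item Every point of $\nng kn$ has a unique representative $U\in\Mat^{\ge0}_{k,n}$ with $UD^\top=V^1D^\top$. We call it \emph{normalized}; it depends continuously on the point. Two normalized matrices have the same image if and only if the rows of their difference lie in $\ker Z$.
\end{itemize}

We need two more observations. First, if some consecutive columns of a matrix in $\Mat_{k,n}^{\ge0}$ span a line, then they are nonnegative multiples of a single vector. Otherwise, exchanging two opposite columns in a column basis would give maximal minors of both signs.

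Second, suppose that $V^s$ and $V^t$ have columns $r_iu_i$ and $r_i'u_i'$, with scalars $r_i,r_i'\ge0$. For $0\le\tau\le1$ let $V_\tau$ and $V'_\tau$ be the matrices with columns
\begin{equation}\label{eq:merge}
(r_i+\tau r_i')(u_i+\tau u_i')\qquad\text{and}\qquad(r_i'+\tau r_i)(u_i'+\tau u_i).
\end{equation}
Expanding gives $V_\tau-V'_\tau=(1-\tau^2)(V^s-V^t)$. These paths will be used for merging.

The three parts of Theorem \ref{thm:fibers} are the following three lemmas.

\begin{lemma}\label{lem:hexagon}
There are a tame $9\times12$ matrix $Z$ and a cell $e$ of $\nng3{12}$ such that $\widetilde Z|_{\bar e}$ has an isolated double point.
\end{lemma}

\begin{proof}
Divide the columns into six blocks $\{2g-1,2g\}$, $g=1,\dots,6$. Let $b_1,b_2,b_3$ be the standard basis of $\R^3$. Let $e$ be the cell of the matrix whose $g$-th block contains two copies of the $g$-th vector in the list
\[
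b_1,\quad b_1+b_2,\quad b_2,\quad b_2+b_3,\quad b_3,\quad b_3+b_1 .
\]
A matrix in $\Mat^{\ge0}_{3,12}$ represents a point of $\bar e$ if and only if every block has rank at most one, and each of the triples of blocks $(1,2,3)$, $(3,4,5)$, $(5,6,1)$ has rank at most two.

Let $h_a=(1,\cos\frac{\pi a}3,\sin\frac{\pi a}3)^\top$, for $a\in\Z/6$, be the vertices of a regular hexagon. Put $h_g$ in column $2g-1$ and $h_{g+1}$ in column $2g$. Give a column the color $1$ or $2$ according to whether its vertex is odd or even. Keeping one color at a time, we get
\begin{align*}
V^1&=(\,h_1\ \,0\ \mid\ 0\ \,h_3\mid h_3\ \,0\ \mid\ 0\ \,h_5\mid h_5\ \,0\ \mid\ 0\ \,h_1\,),\\
V^2&=(\ 0\ \,h_2\mid h_2\ \,0\ \mid\ 0\ \,h_4\mid h_4\ \,0\ \mid\ 0\ \,h_6\mid h_6\ \,0\ \,).
\end{align*}
Both represent points of $\bar e$. Let $D$ be the positive matrix with columns $d_i=(1,\cos\frac{\pi i}6,\sin\frac{\pi i}6)^\top$. Then $V^tD^\top$ is the sum of $h_a(d_{2a-2}+d_{2a-1})^\top$ over the three values $a\equiv t \pmod 2$. The entries of the summand are trigonometric polynomials of degree at most two in $\pi a/3$, and we sum over three equally spaced angles. So $V^1D^\top=V^2D^\top$, and we obtain $Z$ and $y$ as above.

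\smallskip\noindent\emph{The fiber.}
Let $T_1V^1+T_2V^2$ represent a point of $\bar e$. Put $w_a=T_1h_a$ for odd $a$ and $w_a=T_2h_a$ for even $a$. The block conditions say that $w_a$ and $w_{a+1}$ are linearly dependent for all $a$. Three of the $w_a$ are independent, so their indices are pairwise nonadjacent and have the same parity. Each of the other three is a multiple of both its neighbors, hence zero. Thus $T_1=0$ or $T_2=0$, and the fiber is $\{x_1,x_2\}$.

\smallskip\noindent\emph{Isolation.}
Let $U^1,U^2$ be normalized matrices close to $V^1,V^2$ that represent points of $\bar e$ with the same image. Then $U^1-U^2=A(V^1-V^2)$ with $A$ close to the identity. Multiplying both by $A^{-1}$, we may assume that $U^1-U^2=V^1-V^2$.

Consider the block $g$, with odd vertex $h$ and even vertex $h'$. List its column of color $1$ first. In $U^1$ the block has the form $(c,\alpha_gc)$, and in $U^2$ it has the form $(\beta_gc',c')$, with small $\alpha_g,\beta_g\ge0$. From $c-\beta_gc'=h$ and $c'-\alpha_gc=h'$ we get
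\[
(1-\alpha_g\beta_g)\,c=h+\beta_gh',\qquad(1-\alpha_g\beta_g)\,c'=h'+\alpha_gh .
\]
The rank condition on the blocks $(1,2,3)$ therefore reads
\[
\det(h_1+\beta_1h_2,\ h_3+\beta_2h_2,\ h_3+\beta_3h_4)=0=\det(h_2+\alpha_1h_1,\ h_2+\alpha_2h_3,\ h_4+\alpha_3h_3).
\]
When these determinants are expanded multilinearly, all terms are nonnegative. The first contains $\beta_2\det(h_1,h_2,h_3)$ and $\beta_3\det(h_1,h_3,h_4)$. The second contains $\alpha_1\det(h_1,h_2,h_4)$ and $\alpha_2\det(h_2,h_3,h_4)$. Hence $\beta_2=\beta_3=\alpha_1=\alpha_2=0$. The other two triples of blocks show in the same way that the remaining $\alpha_g$ and $\beta_g$ vanish. So $U^t=V^t$, and the common image is $y$.
\end{proof}

\begin{lemma}\label{lem:full}
There is a tame $20\times24$ matrix $Z$ such that $\widetilde Z\colon\nng2{24}\to\gr_2(\R^{20})$ has an isolated triple point, any two of whose preimages can be merged.
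\end{lemma}

\begin{proof}
We extend the columns of a $2\times24$ matrix to all $i\in\Z$ by $c_{i+24}=-c_i$. The maximal minors are nonnegative if and only if $\det(c_i,c_j)\ge0$ whenever $i<j<i+24$. Angles are measured in units of $\pi/12$, and $u(\theta)$ denotes the unit vector of angle $\theta$. Colors are read modulo $3$.

For $b\in\Z$ give the indices $4b+1$, $4b+2$, $4b+3$ and $4b+8$ the color $b$. For each color $t$ define a weakly increasing sequence $(\theta^t_i)_{i\in\Z}$ by setting, for all $b\equiv t\pmod 3$,
\[
\theta^t_{4b+1}=2b-3,\qquad\theta^t_{4b+2}=2b,\qquad\theta^t_i=2b+3\quad\text{for }4b+3\le i\le4b+13 .
\]
Note that $\theta^t_{i+12}=\theta^t_i+6$. The table lists all values, with a box where the index has the color of the row.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccc}
i&4b+1&4b+2&4b+3&4b+4\\\hline
\theta_i^{b}&\boxed{2b-3}&\boxed{2b}&\boxed{2b+3}&2b+3\\
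\theta_i^{b-1}&2b+1&2b+1&2b+1&\boxed{2b+1}\\
\theta_i^{b+1}&2b-1&2b-1&2b-1&2b-1
\end{array}
\]
Let $V^t\in\Mat_{2,24}^{\ge0}$ have the column $u(\theta_i^t)$ if $i$ has color $t$, and a zero column otherwise.

Let $D$ be the positive matrix with columns $u(i/2)$. If $i$ has color $t$, the indices $i$ and $i+12$ together contribute to $V^tD^\top$ the rotation by the angle $\theta_i^t-i/2$. For every $t$ the four angles that occur are $-\frac72,-1,\frac32,-1$. So $V^tD^\top$ does not depend on $t$, and we obtain $Z$ and $y$ as above.

\smallskip\noindent\emph{The fiber.}
Let $\sum_tT_tV^t\in\Mat^{\ge0}_{2,24}$, and suppose that $T_t\ne0$. For $b=t$ or $b=t+3$ the vector $w=T_tu(2b+3)$ is nonzero. The columns $4b+3$ and $4b+13$ both equal $w$, so all columns between them lie in $\R w$. These include the columns $4b+5,4b+6$ of color $t+1$ and $4b+9,4b+10$ of color $t+2$. Hence the images of $T_{t+1}$ and $T_{t+2}$ lie in $\R w$. If one of these two matrices were nonzero, the same argument would show that $T_t$ has rank one. The whole sum would then have rank one, which is impossible. So the fiber is $\{x_1,x_2,x_3\}$.

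\smallskip\noindent\emph{Isolation.}
Let $U^t\in\Mat_{2,24}^{\ge0}$ be sufficiently close to $V^t$, with columns $c^t_i$. We claim:
\begin{equation}\label{eq:direction}
\text{every nonzero column $c_i^t$ makes an angle smaller than $1$ with $u(\theta_i^t)$.}
\end{equation}
This is clear if $i$ has color $t$. Otherwise $4b+3<i<4b+13$ for some $b\equiv t$, and
\[
\det(c^t_{4b+3},c_i^t)\ge0,\qquad\det(c_i^t,c^t_{4b+13})\ge0,\qquad\det(c_i^t,c^t_{4b+15})\ge0 .
\]
As $U^t$ tends to $V^t$, the three other columns in these inequalities tend to $u(2b+3)$, $u(2b+3)$ and $u(2b+9)$. So $u(2b+3)$ is the only possible limit direction of $c_i^t$, which proves the claim.

Now let $U^1,U^2,U^3$ be normalized, close to $V^1,V^2,V^3$, and with the same image. Fix $t$. The rows of $U^{t-1}-U^{t+1}$ lie in $\CC$, so there is a $2\times2$ matrix $A$ with
\[
c_i^{t-1}-c_i^{t+1}=A\,u(\theta_i^t)\qquad\text{for all $i$ of color $t$.}
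\]
Consider the quadratic form $q(v)=\det(v,Av)$, and let $b\equiv t$. At $i=4b+2$ we have $\theta_i^{t\mp1}=\theta_i^t\pm1$. By \eqref{eq:direction} it follows that $q(u(2b))\ge0$, with equality only if $c_i^{t-1}=c_i^{t+1}=0$. At $i=4b+8$ we have $\theta_i^{t\mp1}=\theta_i^t\mp2$, so $q(u(2b+3))\le0$.

The sum of the values of $q$ on an orthonormal basis does not depend on the basis. Therefore
\[
0\le q(u(2t))+q(u(2t+6))=q(u(2t+3))+q(u(2t+9))\le0 .
\]
The equality case gives $Au(2t)=Au(2t+6)=0$, so $A=0$. Thus $c_i^{t-1}=c_i^{t+1}$ for all $i$ of color $t$. The angles $\theta_i^{t-1}$ and $\theta_i^{t+1}$ differ by $2$ or $4$, so \eqref{eq:direction} forces both columns to vanish.

This holds for every $t$, so $U^t$ vanishes outside the columns of color $t$. Since the rows of $U^t-U^{t+1}$ lie in $\CC$, the rows of $U^t$ lie in $x_t$. The common image is therefore $y$.

\smallskip\noindent\emph{Merging.}
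Apply \eqref{eq:merge} with $u_i=u(\theta_i^s)$ and $u_i'=u(\theta_i^t)$, and with $r,r'$ the indicator functions of the colors $s,t$. By the table, $|\theta_i^s-\theta_i^t|\le4$. On the convex region $|\theta-\theta'|\le6$, the angle of $u(\theta)+\tau u(\theta')$ is weakly increasing in both $\theta$ and $\theta'$. Indeed, its partial derivatives are positive multiples of $1+\tau\sigma$ and $\tau(\tau+\sigma)$, where $\sigma=\langle u(\theta),u(\theta')\rangle\ge0$.

Hence the angles of the vectors $u_i+\tau u_i'$ increase weakly with $i$, and they grow by a right angle in $12$ steps. So $V_\tau\in\Mat^{\ge0}_{2,24}$, and likewise $V'_\tau\in\Mat^{\ge0}_{2,24}$. The two matrices have the same image, and they agree at $\tau=1$. For $\tau>0$ they have nonzero columns of two colors, so their image is not $y$.
\end{proof}

For the last example we perturb the cyclically symmetric matrix of \cite{GKL}.

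\begin{lemma}\label{lem:positive}
Let $k=8$, $N=4000$, $n=3N$ and $m=2N-2k$. There are a positive $(k+m)\times n$ matrix $Z$ and a cell $e$ of $\nng kn$ such that $\widetilde Z|_{\bar e}$ has an isolated triple point, any two of whose preimages can be merged.
\end{lemma}

\begin{proof}
Write the index $3(g-1)+t$ as $(g,t)$. Here $1\le g\le N$ is its \emph{block} and $t\in\{1,2,3\}$ is its color. Let $e$ be the cell of a matrix obtained from a positive $k\times N$ matrix by repeating each column three times. Then $\bar e$ is defined in $\nng kn$ by the condition that every block has rank at most one. We write $(M_1,M_2,M_3)$ for the matrix whose columns of color $t$ form $M_t$.

Consider $k\times N$ matrices $E_t,D_t$ and $(N-k)\times N$ matrices $\Phi_t$ of full rank, for $t=1,2,3$, with
\begin{equation}\label{eq:data}
D_tE_t^\top=I_k,\qquad\Phi_tE_t^\top=0 .
\end{equation}
To these data we associate $V^1=(E_1,0,0)$, $V^2=(0,E_2,0)$, $V^3=(0,0,E_3)$, and
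\[
Z=\begin{pmatrix}D_1&D_2&D_3\\ \Phi_1&-\Phi_2&0\\0&\Phi_2&-\Phi_3\end{pmatrix}.
\]
Then $V^tZ^\top=(I_k\mid0\mid0)$ for all $t$. Let $y$ be the row span of this matrix.

\smallskip\noindent\emph{Positivity.}
We first find data for which $Z$ and $(E_1,E_2,E_3)$ are positive. Put $\xi_i=\pi i/n$. For even $r\le n$ let $W_r\subseteq\R^n$ be spanned by the vectors $(\cos\nu\xi_i)_i$ and $(\sin\nu\xi_i)_i$ with $\nu=1,3,\dots,r-1$. This is the space of values of binary forms of degree $r-1$ at the points $(\cos\xi_i,\sin\xi_i)$. By the Vandermonde formula, it is the row span of a positive $r\times n$ matrix.

Let $(E_1,E_2,E_3)$ have as rows the listed vectors with $\nu<k$, in an order that makes it positive, and put $D_t=\frac2NE_t$. Let $z$ be the span of the $2(N-k)$ vectors with $k<\nu<2N-k$. For odd $\mu,\nu$ with $|\mu|<k$ and $|\nu|<2N-k$, the sum of $\exp(\ii(\mu-\nu)\xi_i)$ over the indices of one color is $N$ if $\mu=\nu$, and $0$ otherwise. Hence $D_tE_t^\top=I_k$, and restriction to color $t$ maps $z$ into $\spn(E_t)^\perp$. The kernel $z_t$ of this restriction thus has dimension at least $N-k$.

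A nonzero vector of $W_{2N-k}$ has fewer than $2N-k$ zeros, so it cannot vanish on two colors. It follows that $z_t$ restricts isomorphically onto $\spn(E_s)^\perp$ for $s\ne t$, and that $z=z_3\oplus z_1$. So $z$ has a basis of the form given by the last two block rows of $Z$. With this basis $Z$ has row span $W_{2N-k}$. All its maximal minors have the same sign, and we make it positive by changing, if necessary, the sign of the first row of all three $\Phi_t$ together with a reordering of the rows of $Z$. The order of the rows does not affect anything below.

Positivity is an open condition. We use this twice. First we perturb the $E_t$, adjusting $D_t$ and $\Phi_t$ to keep \eqref{eq:data}. Writing $v_{t,g}$ for the columns of $E_t$, we can arrange that any $k^3$ of the tensors $v_{1,g}\otimes v_{2,g}\otimes v_{3,g}$ form a basis of $(\R^k)^{\otimes3}$. Consequently:
\begin{equation}\label{eq:generic}
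\text{a nonzero multilinear form in two or three of $v_{1,g},v_{2,g},v_{3,g}$ vanishes for fewer than $k^3$ values of $g$.}
\end{equation}

Now fix $E_t$ and $D_t$. The matrix $\Phi=(\Phi_1,\Phi_2,\Phi_3)$ may still vary in an open subset $\mathcal O$ of the vector space of $(N-k)\times n$ matrices with rows orthogonal to $\CC$. In the next two steps we remove from $\mathcal O$ finitely many semi-algebraic sets of smaller dimension; see \cite[Sec.\,2.8]{BCR} for the dimension theory used. For a subspace $L\subseteq\R^n$ put $d(L)=\dim L/(L\cap\CC)$.

\smallskip\noindent\emph{The fiber.}
A point $L\in\bar e$ maps to $y$ if and only if
\[
w_1\Phi_1^\top=w_2\Phi_2^\top=w_3\Phi_3^\top\qquad\text{for all }(w_1,w_2,w_3)\in L .
\]
Put $d=d(L)$. If this condition holds for some $\Phi\in\mathcal O$, then each of the three maps $L\to\R^N/\spn(E_t)$ has rank $d$. Given $\Phi_2$, the condition then imposes $d(N-k)$ independent linear equations on each of $\Phi_1$ and $\Phi_3$. So it has codimension $2d(N-k)$ in $\mathcal O$.

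We show that for $d\ge1$ the points $L\in\bar e$ with $d(L)=d$ form a set of smaller dimension than this. For $d=k$ it suffices that $\dim\bar e\le(k+2)N<2k(N-k)$. For $1\le d<k$, the subspace $L\cap\CC$ is nonzero and depends on at most $3k^2$ parameters. A nonzero vector $w$ in it vanishes on fewer than $k$ blocks, because the $E_t$ are positive. On every other block, all vectors of $L$ are proportional to $w$. Once $L\cap\CC$ is fixed, $L$ is thus confined to a space of dimension at most $N+2k$. The number of parameters is at most $3k^2+d(N+2k)<2d(N-k)$.

For generic $\Phi$, every preimage of $y$ therefore has $d=0$, and is spanned by a matrix $\sum_tT_tV^t$. The block conditions say that $T_sv_{s,g}\wedge T_tv_{t,g}=0$ for all $g$ and $s\ne t$. By \eqref{eq:generic}, $T_sv\wedge T_tv'=0$ for all $v,v'\in\R^k$. If two of the $T_t$ were nonzero, all three would have their images in one line. So the fiber is $\{x_1,x_2,x_3\}$.

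\smallskip\noindent\emph{An independence statement.}
Let $\varphi_{s,g}$ be the columns of $\Phi_s$. We claim that for generic $\Phi$ the $6N$ matrices $v_{t,g}\varphi_{s,g}^\top$ with $s\ne t$ are linearly independent.

Let $\mathcal H$ be the space of $k\times n$ matrices whose column $(g,s)$ lies in the plane spanned by the two vectors $v_{t,g}$ with $t\ne s$. It has dimension $6N$, and a linear relation is the same as a nonzero $H\in\mathcal H$ with $H\Phi^\top=0$. For fixed $H$ this equation has codimension $d(N-k)$ in $\mathcal O$, where $d=d(\spn H)$. We again compare this with the number of parameters of $H$.

If $d\ge7$, it suffices that $6N<7(N-k)$.

If $1\le d\le6=k-2$, there are independent row vectors $a,a'\in\R^k$ with $aH,a'H\in\CC$. The quadruple $(a,a',aH,a'H)$ depends on $8k$ parameters. It determines the column $(g,s)$ of $H$, unless the form $a\wedge a'$ vanishes on the plane containing that column. By \eqref{eq:generic} this happens for fewer than $3k^3$ columns. So $H$ depends on at most $8k+6k^3<N-k$ parameters.

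If $d=0$, then $H=\sum_sT_sV^s$, and $T_sv_{s,g}\wedge v_{s+1,g}\wedge v_{s+2,g}=0$ for all $g$ and $s$. By \eqref{eq:generic} this trilinear map vanishes identically, so $T_s=0$ and $H=0$. This proves the claim.

\smallskip\noindent\emph{Isolation.}
For a $k\times(N-k)$ matrix $Q$ put
\[
R^1=Q\,(0,\Phi_2,-\Phi_3),\qquad R^2=Q\,(-\Phi_1,0,\Phi_3),\qquad R^3=Q\,(\Phi_1,-\Phi_2,0).
\]
These matrices add up to zero, their rows lie in $\spn(Z)$, and $R^t$ vanishes on color $t$. By the independence statement we can choose $Q$ such that the column $(g,s)$ of $R^t$ has inner product $1$ with $v_{t,g}$, for all $g$ and all $s\ne t$.

Take three points of $\bar e$ close to $x_1,x_2,x_3$ that have the same image. They have representatives $U^t$ close to $V^t$ with $U^1Z^\top=U^2Z^\top=U^3Z^\top$; it suffices to make the first $k$ columns of $U^tZ^\top$ equal to $I_k$. For the entrywise inner product we get
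\[
\sum_t\langle R^t,U^t\rangle=\Big\langle\sum_tR^t,\,U^1\Big\rangle=0 .
\]
The column $(g,s)$ of $U^t$ is a nonnegative multiple of its column $(g,t)$, which is close to $v_{t,g}$. So each column with $s\ne t$ contributes a nonnegative amount to the left side, and a positive amount unless it vanishes. Hence $U^t$ vanishes outside color $t$. It follows that $U^1Z^\top=(I_k\mid *\mid0)$ and $U^3Z^\top=(I_k\mid0\mid*)$. The common image is therefore $y$.

\smallskip\noindent\emph{Merging.}
Apply \eqref{eq:merge} with $u_i=v_{s,g}$ and $u_i'=v_{t,g}$ for all $i$ in the block $g$, and with $r,r'$ the indicator functions of the colors $s,t$. Since $(E_1,E_2,E_3)$ is positive, so are $E_s+\tau E_t$ and $E_t+\tau E_s$, by multilinearity. Thus $V_\tau$ and $V'_\tau$ represent points of $\bar e$. They have the same image, and they agree at $\tau=1$. For $\tau>0$ they have nonzero columns of two colors, so their image is not $y$.
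\end{proof}

Lemmas \ref{lem:hexagon}, \ref{lem:full} and \ref{lem:positive} prove Theorem \ref{thm:fibers}.

\section{Proof of Theorem \ref{thm:ball}}\label{sec:ball}

Corank at most two is covered by \cite[Thm.\,1.7]{BK}, and for $m=0$ the amplituhedron is a point. So let $n=k+m+3$ and $m\ge1$; in particular $n\ge5$. By a \emph{Jacobi matrix} we mean a real tridiagonal matrix whose entries next to the diagonal are positive.

\begin{lemma}\label{lem:jacobi}
If $Z$ is a positive $(n-3)\times n$ matrix and $n\ge5$, then there is a Jacobi matrix $J$ with $(\ker Z)J\subseteq\ker Z$.
\end{lemma}

\begin{proof}
By \cite[Lemma~1.11(ii)]{Karp}, $\ker Z$ is the row span of a matrix $K$ with columns $(-1)^i\kappa_i$, where the $3\times n$ matrix $(\kappa_1\,\cdots\,\kappa_n)$ is positive. The vectors $\kappa_i$ generate the cone over a convex $n$-gon, and they are its vertices in cyclic order. Choose linear forms $\alpha$ and $\beta$ that are nonnegative on this cone and vanish on it exactly along the rays of $\kappa_n$ and $\kappa_1$, respectively. Define
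\[
Tv=\alpha(v)\,\kappa_2+\beta(v)\,\kappa_{n-1}.
\]
Then $T\kappa_1$ is a positive multiple of $\kappa_2$, and $T\kappa_n$ is a positive multiple of $\kappa_{n-1}$.

For $1<i<n$ the vector $T\kappa_i$ is a positive combination of $\kappa_2$ and $\kappa_{n-1}$. These vertices are not adjacent, since $n\ge5$, so $T\kappa_i$ lies in the interior of the cone. Write
\[
T\kappa_i=p_i\kappa_{i-1}+q_i\kappa_i+r_i\kappa_{i+1}.
\]
Evaluating the two facet inequalities at the vertex $\kappa_i$ shows that $p_i,r_i>0$. Taking the alternating signs into account, these relations say that $-TK=KJ$ for a Jacobi matrix $J$.
\end{proof}

The rest of the argument follows \cite{GKL,BK}. We use this special case of \cite[Lemma~2.3]{GKL}: Let $F_\tau$ be a linear flow on $\R^d$ that strictly decreases the norm of nonzero vectors for $\tau>0$. If $Q\subseteq\R^d$ is nonempty, open and bounded, and $F_\tau(\overline Q)\subseteq Q$ for all $\tau>0$, then $\overline Q$ is homeomorphic to a closed $d$-ball.

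Let $J$ be as in Lemma \ref{lem:jacobi}. There is a diagonal matrix $\Delta$ with positive diagonal such that $\Delta^{-1}J\Delta$ is symmetric. Replacing $Z$ by $Z\Delta^{-1}$ does not change the amplituhedron, so we may assume that $J$ is symmetric. Then $\spn(Z)$ is invariant under $J$. The eigenvalues $\lambda_1>\dots>\lambda_n$ of $J$ are simple; let $w_1,\dots,w_n$ be eigenvectors.

For $\tau>0$ all minors of $\exp(\tau J)$ are positive \cite[Thm.\,3.3.4]{Karlin}. Apply Perron's theorem to the $r$-th exterior power of $\exp(J)$. It shows that $\spn(w_1,\dots,w_r)$ is the row span of a positive matrix, and that no other invariant subspace of dimension $r$ is. After a linear change of coordinates in $\R^{k+m}$, we may therefore assume that the rows of $Z$ are $w_1,\dots,w_{k+m}$.

By the Cauchy--Binet formula, the first $k$ columns of $VZ^\top$ are independent for every $V\in\Mat_{k,n}^{\ge0}$. So $\A_{n,k,m}(Z)$ is a compact subset of the chart $\{\spn(I_k\mid X)\}\cong\R^{km}$. In this chart, the flow $V\mapsto V\exp(\tau J)$ induces the linear flow
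\[
F_\tau\colon X_{ab}\longmapsto\exp\big(\tau(\lambda_{k+b}-\lambda_a)\big)\,X_{ab},
\]
which strictly decreases the norm.

Let $Q$ be the image of the maximal positroid cell. It is open, because $V\mapsto VZ^\top$ is a linear surjection, and its closure is $\A_{n,k,m}(Z)$. For $\tau>0$ and $V\in\Mat_{k,n}^{\ge0}$ the matrix $V\exp(\tau J)$ is positive, so $F_\tau(\overline Q)\subseteq Q$. Hence $\A_{n,k,m}(Z)$ is homeomorphic to a closed ball of dimension $km$.\qed

\begin{thebibliography}{99}

\bibitem{AT} N. Arkani-Hamed and J. Trnka, \emph{The amplituhedron}, J. High Energy Phys. 2014, no.~10, 030.

\bibitem{BGPZ} P. V. M. Blagojevi\'c, P. Galashin, N. Pali\'c and G. M. Ziegler, \emph{Some more amplituhedra are contractible}, Selecta Math. (N.S.) \textbf{25} (2019), article 8.

\bibitem{BK} A. M. Bloch and S. N. Karp, \emph{Gradient flows, adjoint orbits, and the topology of totally nonnegative flag varieties}, Comm. Math. Phys. \textbf{398} (2023), 1213--1289.

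\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, Berlin, 1998.

\bibitem{ELT} C. Even-Zohar, T. Lakrec and R. J. Tessler, \emph{The amplituhedron BCFW triangulation}, Invent. Math. \textbf{239} (2025), 1009--1138.

\bibitem{GKL} P. Galashin, S. N. Karp and T. Lam, \emph{The totally nonnegative Grassmannian is a ball}, Adv. Math. \textbf{397} (2022), 108123.

\bibitem{HJ} Hernandez Juan, \emph{Topology of amplituhedra}, preprint, 2026, as cited in \cite{Lam26}.

\bibitem{Karlin} S. Karlin, \emph{Total Positivity, Vol.~I}, Stanford University Press, 1968.

\bibitem{Karp} S. N. Karp, \emph{Sign variation, the Grassmannian, and total positivity}, J. Combin. Theory Ser. A \textbf{145} (2017), 308--339.

\bibitem{KW} S. N. Karp and L. K. Williams, \emph{The $m=1$ amplituhedron and cyclic hyperplane arrangements}, Int. Math. Res. Not. IMRN 2019, no.~5, 1401--1462.

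\bibitem{Lam16} T. Lam, \emph{Totally nonnegative Grassmannian and Grassmann polytopes}, Current Developments in Mathematics 2014, Int. Press, 2016, 51--152.

\bibitem{Lam26} T. Lam, \emph{The amplituhedron is a ball}, preprint, 2026, arXiv:2612.04015.

\bibitem{MPP} Y. Mandelshtam, D. Pavlov and E. Pratt, \emph{Combinatorics of $m=1$ Grasstopes}, preprint, 2023.

\bibitem{Postnikov} A. Postnikov, \emph{Total positivity, Grassmannians, and networks}, preprint, 2006, arXiv:math/0609764.

\bibitem{RW} K. Rietsch and L. Williams, \emph{Discrete Morse theory for totally non-negative flag varieties}, Adv. Math. \textbf{223} (2010), 1855--1884.

\end{thebibliography}

\end{document}
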